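# Local densities of quadratic forms over all non-archimedean local fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an explicit formula for the local density of representations of any quadratic lattice by any other, over any non-archimedean local field. There is no restriction on the ranks, the ramification of 2 or the characteristic, and congruence conditions are allowed. The formula can be evaluated in polynomially many operations. The same method gives a numerical criterion for representability over every such field, and a criterion for primitive representability when the residue field has at least five elements.

## 1. Introduction

### 1.1. The problem and previous results

Siegel's theorem [S] expresses the average number of representations of a quadratic lattice $L$ by the genus of a lattice $M$ as a product of local densities $\alpha(M,L)$. Evaluating these densities is a classical problem. With $n=\operatorname{rank}L$, the main known results are as follows.

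* **$M$ hyperbolic.** This is the Siegel series. Katsurada [K] found its functional equation and an explicit formula over $\mathbb Q_p$. Ikeda [I] proved the functional equation in characteristic $\ne2$. Ikeda and Katsurada [IK1, IK2] then obtained an explicit formula in characteristic $0$.
* **$M=L$.** This is the local factor of the mass formula. See Conway–Sloane [CS], Gan–Yu [GY], Cho [C] and, for all finite extensions of $\mathbb Q_2$, the recent preprint [P1].
* **General $M$ and $L$.** Sato and Hironaka [SH] gave a formula over $\mathbb Z_p$ for odd $p$. Over $\mathbb Z_2$, Yang [Y1, Y2] treated $n\le2$.
* **Congruence conditions.** The case $n=1$ is treated in [P2] over non-dyadic and unramified dyadic fields.

To my knowledge, no formula for general $M$ and $L$ was known over any dyadic field, even $\mathbb Q_2$. Theorem 1 gives one over every non-archimedean local field.

The question whether $M$ represents $L$ at all was answered by O'Meara [O] over non-dyadic and unramified dyadic fields. Beli [B] answered it over all finite extensions of $\mathbb Q_2$, by a long argument. He lists primitive representability as an open problem, citing only James's solution for modular $M$ in the non-dyadic case. Theorems 2 and 3 address these two questions.

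### 1.2. Notation

Let $F$ be a non-archimedean local field with integers $\mathfrak o$, maximal ideal $\mathfrak p=\varpi\mathfrak o$ and residue field $\kappa$ of order $q$.

For a quadratic form $Q$ put $B(x,y)=Q(x+y)-Q(x)-Q(y)$. Its *radical* is $\{x:Q(x)=0,\ B(x,\cdot)=0\}$. The form is *nonsingular* if its radical is zero, and *nondegenerate* if $B$ is nondegenerate. A submodule is *totally isotropic* if $Q$ vanishes on it. We write $H$ for the hyperbolic plane $xy$.

Let $(L,Q_L)$ be a quadratic lattice of rank $n$. Let $M$ be a full lattice in a quadratic space $(V,Q_V)$, and let $\mu:L\to V$ be linear. A *representation* is a map $\varphi\in\mu+\operatorname{Hom}(L,M)$ with $Q_V\circ\varphi=Q_L$. The classical case is $\mu=0$. Put
$$N=M\oplus L,\qquad Q(x,y)=Q_V(x+\mu y)-Q_L(y),$$
and let $\pi:N\to L/\varpi L$ be the projection. After scaling both forms, we assume $Q(N)\subset\mathfrak o$.

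Give $\mu+\operatorname{Hom}(L,M)$ its Haar probability measure, and define
$$\alpha_d=q^{dn(n+1)/2}\operatorname{Prob}\{\varphi:\ Q_V(\varphi y)\equiv Q_L(y)\bmod\mathfrak p^d\text{ for all }y\in L\}.$$
The *local density* is $\alpha=\lim_d\alpha_d$.

**The filtration.** Put $N_k=N$ for $k\le0$, and for $k\ge0$ put
$$N_{k+1}=\{x\in N_k:\ Q(x)\in\mathfrak p^{k+1},\ B(x,N_k)\subset\mathfrak p^{k+1}\}.$$
Thus $N_{k+1}/\varpi N_k$ is the radical of $\varpi^{-k}Q\bmod\mathfrak p$ on $N_k/\varpi N_k$. This form makes
$$W_k=N_k/N_{k+1}$$
a nonsingular quadratic space over $\kappa$. Let $r_k$ be its dimension and $\nu_k$ its Witt index; both are $0$ for $k<0$. Finally put
$$S_k=\pi(N_k),\qquad s_k=\dim S_k,\qquad A_k=\ker(W_k\to S_k/S_{k+1}).$$

**Finite field constants.** For a quadratic space $Z$ over $\kappa$, let $r$ be the dimension of $Z/\operatorname{rad}Z$. Put $\varepsilon=0$ if $r$ is odd, $\varepsilon=1$ if $Z/\operatorname{rad}Z$ is hyperbolic (possibly zero), and $\varepsilon=-1$ otherwise. Put
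$$\lambda_h=|\mathrm{GL}_h(\kappa)|,\qquad \sigma_h=q^{h^2}\prod_{i=1}^h(q^{2i}-1),$$
$$G_{2h}(Z)=\frac{q^{h(1+\varepsilon^2-r)}}{\sigma_h},\qquad G_{2h+1}(Z)=\frac{\varepsilon\,q^{-r(2h+1)/2}}{\sigma_h}.$$
For $a\ge b\ge0$ define
$$T_k(a,b)=q^{na-\binom a2+\binom{a-b}2-r_kb}\sum_{\substack{i,j,h\ge0\\ i+j+2h=a-b}}(-1)^{i+h}\,q^{\binom i2-i(s_k-b)-h(j+r_k+s_{k+1}-b)}\,\frac{G_i(A_k)\,G_j(W_k)}{\lambda_h}.$$

### 1.3. Results

**Theorem 1.** *For all $F,M,L,\mu$ and all $d\ge1$,*
$$\boxed{\ \alpha_d=\sum_{\substack{a_0\ge a_1\ge\dots\ge a_d=0\\ a_k\le s_k}}\ \prod_{k=0}^{d-1}T_k(a_k,a_{k+1}).\ }\tag{1}$$
*Moreover:*

1. *Suppose $L$ is nondegenerate, with dual lattice $L^\#$ for $B_L$. If $c,c'\ge0$ satisfy $\varpi^c\mu(L)\subset M$ and $\varpi^{c'}L^\#\subset L$, then $s_d=0$ and $\alpha=\alpha_d$ for all $d>2(c+c')$.*
2. *Replacing $M$ by $M\perp H^e$ multiplies each term of (1) by $q^{-e\sum_ka_k}$.*

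The invariants in (1) are found by $d$ steps of linear algebra over $\kappa$ and changes of basis modulo $\mathfrak p^d$. The sum is obtained by multiplying $d$ matrices of size at most $n+1$, whose entries have $O(n^2)$ terms each. So the number of operations is polynomial in $d$ and the ranks.

Characteristic functions of the cosets $\mu+\operatorname{Hom}(L,M)$ span the Schwartz space of $V^n$. Hence (1) evaluates the non-archimedean densities in the Siegel–Weil formula at arbitrary level.

Put $c_k=\nu_k+\nu_{k-1}$.

**Theorem 2.** *For all $F,M,L,\mu$, a representation exists if and only if $n-c_k\le s_{k+1}$ for all $k\ge0$.*

For $\mu=0$ in characteristic $0$, this is a new and short solution of the problem solved in [O, B]. It also covers congruence conditions and characteristic $2$.

Now let $\mu=0$. A representation is *primitive* if it is injective modulo $\mathfrak p$. Define $s'_k$ and $A'_k$ in the same way as $s_k$ and $A_k$, using the projection $\pi':N\to M/\varpi M$. Multiplication by $\varpi$ embeds $W_{k-2}$ in $W_k$ (Lemma 4). Call $k\ge0$ *obstructed* if all of the following hold:

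* (O1) $s_{k+1}=s'_{k+1}=n-c_k$.
* (O2) $W_{k-2}$ and $W_k$ are hyperbolic, so that $W_k=\varpi W_{k-2}\perp J$ with $J$ hyperbolic.
* (O3) $A_k\cap J$ and $A_k'\cap J$ are maximal totally isotropic in $J$, and $\dim A_k/(A_k\cap A'_k)$ is odd.

**Theorem 3.** *Let $q\ge5$ and let $L$ be nondegenerate. Then $M$ represents $L$ primitively if and only if no $k$ is obstructed and*
$$n-c_k\le\min(s_{k+1},s'_{k+1})\quad\text{for all }k\ge-1.$$

Necessity holds for all $q$. Sufficiency fails for $q=3$, and I do not give a criterion for $q\le4$.

Section 7 specializes (1) to the Siegel series and extends its functional equation to characteristic $2$.

**Method.** The expansion of a density in Gauss sums goes back to Siegel and is the starting point of [Y1, SH]. The usual next step is to classify the symmetric matrices indexing the expansion, which is very hard over dyadic fields. We instead average over all matrices with given elementary divisors, and show that the average localizes on the filtration of the single lattice $N$.

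The step $N_k\mapsto N_{k+1}$ is a form of Watson's transformation [W]. Related reductions for $n=1$ appear in [Ha]. The shape of (1) resembles Hironaka's formula for unramified hermitian forms [Hi].

## 2. The filtration

**Lemma 4.**

(a) *For $x\in N$, we have $x\in N_k$ if and only if $\varpi x\in N_{k+2}$. Hence $\varpi$ induces an injective isometry $W_{k-2}\to W_k$ with image in $A_k$.*

(b) *If $x\in N_j$ and $y\in N_k$ with $j,k\ge0$, then $\operatorname{ord}B(x,y)\ge(j+k)/2$.*

*Proof.* (a) Let $k\ge0$ and $x\in N_k$. Then $\varpi x\in N_{k+1}$, $Q(\varpi x)\in\mathfrak p^{k+2}$ and $B(\varpi x,N_{k+1})\subset\mathfrak p^{k+2}$. So $\varpi x\in N_{k+2}$.

If moreover $\varpi x\in N_{k+3}$, then $Q(\varpi x)$ and $B(\varpi x,\varpi N_k)$ lie in $\mathfrak p^{k+3}$, so $x\in N_{k+1}$. The converse follows by induction.

(b) Suppose $j\le k$ and put $c=\lfloor(k-j)/2\rfloor$. Then $\varpi^cx\in N_{k-1}$, so $B(\varpi^cx,y)\in\mathfrak p^k$. ∎

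## 3. Two sums over the residue field

For a symmetric $t\times t$ matrix $U$ and a row $x=(x_1,\dots,x_t)$ of vectors in a quadratic module, put
$$\langle U,x\rangle=\sum_iU_{ii}Q(x_i)+\sum_{i<j}U_{ij}B(x_i,x_j).$$
This equals $\sum_{i,j}U_{ij}\beta(x_i,x_j)$ for any bilinear form $\beta$ with $\beta(x,x)=Q(x)$. Hence $\langle gU\,{}^tg,x\rangle=\langle U,xg\rangle$ in every characteristic.

Fix an additive character $\psi$ of $F$ that is trivial on $\mathfrak o$ but not on $\mathfrak p^{-1}$. Let $\psi_0$ be the character $a\mapsto\psi(a/\varpi)$ of $\kappa$. Let $\mathcal U_t$ be the set of invertible symmetric $t\times t$ matrices over $\kappa$. Put $\omega_t=|\mathcal U_t|$ and $\rho_t=\omega_t/\lambda_t$. The symbol $\mathbb E$ denotes a uniform average.

**Lemma 5.** *For every quadratic space $Z$ over $\kappa$,*
$$\lambda_t^{-1}\sum_{U\in\mathcal U_t}\mathbb E_{x\in Z^t}\,\psi_0(\langle U,x\rangle)=G_t(Z).$$

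*Proof.* We first recall the classical count of $\mathcal U_t$. There are $q^{t-1}\omega_{t-1}$ matrices with a given nonzero entry $U_{11}$, and $(q^{t-1}-1)q^{t-1}\omega_{t-2}$ with $U_{11}=0$. So $\rho_0=\rho_1=1$ and
$$(q^t-1)\rho_t=(q-1)\rho_{t-1}+q^{2-t}\rho_{t-2}.$$
Induction gives $\rho_{2h}=q^{2h}/\sigma_h$ and $\rho_{2h+1}=1/\sigma_h$.

For fixed $U$, the average over $x$ is multiplicative in orthogonal sums and is unaffected by the radical. For $Z=H$ it equals $q^{-t}$. For the anisotropic plane, $\langle U,x\rangle$ is a nondegenerate hermitian form of rank $t$ over $\mathbb F_{q^2}$, and diagonalizing it gives $(-q)^{-t}$. This proves the lemma for even $r$.

For odd $r$ it remains to treat $Z=\kappa$ with $Q(x)=cx^2$, $c\neq0$, and $t\ge1$. Sum over $U$ first. The vector $x=0$ contributes $\omega_t$. Every other $x$ contributes $\sum_U\psi_0(cU_{11})=\omega_t-q^t\omega_{t-1}$. The left side is therefore $\rho_t-q^{1-t}\rho_{t-1}$. This is $0$ for odd $t$ and $1/\sigma_h$ for $t=2h$, as required. ∎

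**Lemma 6.** *Let $A$ be any subspace of a nonsingular quadratic space $W$ over $\kappa$. Put*
$$K_{e,f}=\frac1{q^{ef}\lambda_e\lambda_f}\sum_{U\in\mathcal U_{e+f}}\mathbb E_{x\in A^e\times W^f}\,\psi_0(\langle U,x\rangle).$$
*Then, writing $i=e-h$ and $j=f-h$,*
$$K_{e,f}=\sum_{h=0}^{\min(e,f)}q^{-h(i+j)-\binom h2}\,|A|^{-h}\,\frac{G_i(A)G_j(W)}{\lambda_h}.$$

*Proof.* Consider the matrices $U$ whose lower right $f\times f$ block has a kernel of dimension $h$. We normalize them by substitutions that preserve $A^e\times W^f$.

There are $\lambda_f/(q^{hj}\lambda_h\lambda_j)$ possible kernels. Using $\mathrm{GL}_f$, we may assume
$$U=\begin{pmatrix}R&C&C'\\{}^tC&0&0\\{}^tC'&0&U_2\end{pmatrix},\qquad U_2\in\mathcal U_j,$$
with variables $(x',y,z)\in A^e\times W^h\times W^j$.

There are $q^{ej}$ choices of $C'$. Translating $z$ by linear combinations of $x'$ removes $C'$ and translates $R$.

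Invertibility of $U$ forces $C$ to have rank $h$, which leaves $\lambda_e/(q^{ih}\lambda_i)$ choices. Using $\mathrm{GL}_e$, we may assume $C=\binom0{1_h}$. Write $x'=(u,w)\in A^i\times A^h$. Now $U$ is invertible exactly when the upper left $i\times i$ block $U_1$ of $R$ is invertible. The other $ih+h(h+1)/2$ entries of $R$ are free.

Averaging over $y$ forces $B(w_l,W)=0$ for each $l$. Averaging over the last $h$ diagonal entries of $R$ forces $Q(w_l)=0$. Since $W$ is nonsingular, only $w=0$ contributes, and this event has probability $|A|^{-h}$. By Lemma 5, the remaining sums over $U_1$ and $U_2$ give $\lambda_iG_i(A)\,\lambda_jG_j(W)$.

Multiplying these factors leaves $|A|^{-h}G_i(A)G_j(W)/\lambda_h$ times $q$ to the power
$$-ef-hj+ej+h(h+1)/2=-h(i+j)-\tbinom h2.\qquad∎$$

## 4. Proof of Theorem 1

For $k\ge0$ and $x\in N^t$, put
$$\Theta_k(x)=\mathbb E_U\,\psi(\varpi^{-k-1}\langle U,x\rangle),$$
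where $U$ is uniform in $\mathrm{Sym}_t(\mathfrak o)\cap\mathrm{GL}_t(\mathfrak o)$. Give $N$ volume $1$. The following lemma is the key step.

**Lemma 7 (localization).** *If $\Phi(x)$ depends only on $x\bmod\varpi N^t$, then*
$$\int_{N^t}\Phi\,\Theta_k\,dx=\int_{N_k^t}\Phi\,\Theta_k\,dx.$$

*Proof.* The distribution of $U$ is invariant under translation by $\varpi\,\mathrm{Sym}_t(\mathfrak o)$. So $\Theta_k$ vanishes outside the set $\mathcal X$ of those $x$ for which all $Q(x_a)$ and $B(x_a,x_b)$ lie in $\mathfrak p^k$.

For $0\le j<k$ put $\mathcal X_j=\mathcal X\cap(N_j^t\setminus N_{j+1}^t)$. It suffices to show, for each fixed $U$, that
$$\int_{\mathcal X_j}\Phi(x)\,\psi(\varpi^{-k-1}\langle U,x\rangle)\,dx=0.$$

For $z\in N_j^t$, the translation $x\mapsto x+\varpi^{k-j}z$ preserves $\mathcal X_j$ and $\Phi$. The term quadratic in $z$ lies in $\mathfrak p^{2k-j}\subset\mathfrak p^{k+1}$. So the translation multiplies the integrand by
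$$\chi_x(z)=\psi\Big(\varpi^{-j-1}\sum_{a,b}U_{ab}B(x_a,z_b)\Big).$$

Some $x_a$ lies outside $N_{j+1}$. Since $Q(x_a)\in\mathfrak p^{j+1}$, we must have $B(x_a,N_j)=\mathfrak p^j$. As $U$ is invertible, $\chi_x$ is a nontrivial character of $N_j^t$. Averaging over $z$ gives $0$. ∎

**Step 1: Fourier expansion.** Let $x\in N^n$ be uniform subject to $\pi x$ being a basis of $L/\varpi L$. Then $x$ spans the graph of a uniformly distributed element $\varphi-\mu$ of $\operatorname{Hom}(L,M)$. The congruence defining $\alpha_d$ says that $Q\equiv0\bmod\mathfrak p^d$ on this graph. By orthogonality of characters,
$$\alpha_d=\sum_{Y\in\mathrm{Sym}_n(\mathfrak p^{-d}/\mathfrak o)}f(Y),\qquad f(Y)=\mathbb E\big[\psi(\langle Y,x\rangle)\ \big|\ \pi x\text{ is a basis}\big].$$
The function $f$ is invariant under $\mathrm{GL}_n(\mathfrak o)$.

**Step 2: grouping by elementary divisors.** View $Y$ as an $F/\mathfrak o$-valued symmetric bilinear form on $\mathfrak o^n$. The quotient by its kernel is isomorphic to
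$$D=\bigoplus_{k=0}^{d-1}(\mathfrak o/\mathfrak p^{k+1})^{t_k},\qquad t_k=a_k-a_{k+1},$$
for a unique sequence $n\ge a_0\ge\dots\ge a_d=0$.

Each $Y$ of this type arises from exactly $|\operatorname{Aut}D|$ pairs consisting of a surjection $\mathfrak o^n\to D$ and a nondegenerate symmetric form $\beta$ on $D$. Since $\mathrm{GL}_n(\mathfrak o)$ is transitive on the surjections, $f(Y)$ depends only on the isometry class of $\beta$.

Write $\beta$ in blocks. Let $\varpi^{-k-1}U_k$ be the diagonal block with the largest $k$. If $\beta$ is nondegenerate, then $U_k$ is invertible modulo $\mathfrak p$: otherwise $\varpi^k$ times a lift of a kernel vector would pair trivially with $D$. So this block splits off orthogonally. With its rows and columns fixed, passing to the Schur complement is a translation on the set of symmetric forms on the remaining summands.

By induction, a uniform nondegenerate $\beta$ has the same distribution, up to isometry, as $\bigoplus_k\varpi^{-k-1}U_k$, where the $U_k$ are independent uniform invertible symmetric matrices. The same argument shows that the number of nondegenerate forms is
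$$\prod_kq^{a_k(a_k+1)/2-t_k(t_k+1)/2}\,\omega_{t_k}.$$

We also have $|\operatorname{Aut}D|=\prod_kq^{a_k^2-t_k^2}\lambda_{t_k}$. The number of surjections is $q^{n\sum a_k}P$, where $P$ is the probability that $a_0$ vectors of $\kappa^n$ are independent. For block diagonal $Y$, only $a_0$ of the vectors $x_i$ occur in $f(Y)$, and the factor $P$ cancels the conditioning. Therefore
$$\alpha_d=\sum_aI(a)\prod_kq^{na_k-\binom{a_k}2+\binom{t_k}2},\tag{2}$$
where
$$I(a)=\int\mathbf 1\big[\pi x^{(0)},\dots,\pi x^{(d-1)}\text{ are jointly independent}\big]\prod_k\rho_{t_k}\Theta_k(x^{(k)})\,dx^{(k)}$$
and $x^{(k)}$ runs over $N^{t_k}$.

**Step 3: localization.** Apply Lemma 7 to each block in turn. This restricts $x^{(k)}$ to $N_k^{t_k}$. The blocks of index at least $k$ then give $a_k$ independent vectors in $S_k$. So $I(a)=0$ unless $a_k\le s_k$ for all $k$.

**Step 4: integrating one block.** We integrate over $x^{(0)},x^{(1)},\dots$ in this order. Fix $k$, and put $t=t_k$ and $b=a_{k+1}$. The images of the later blocks span a subspace $S\subset S_{k+1}$ of dimension $b$. We must compute
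$$I_k=\rho_t\int_{N_k^t}\mathbf 1[\pi x\text{ is independent modulo }S]\;\Theta_k(x)\,dx.$$
The result will not depend on $S$, so that $I(a)=\prod_kI_k$.

By Möbius inversion on the lattice of subspaces, the indicator equals
$$\sum_{E\subset\kappa^t}(-1)^{\dim E}q^{\binom{\dim E}2}\,\mathbf 1[(\pi x)(E)\subset S].$$
There are $\lambda_t/(q^{e(t-e)}\lambda_e\lambda_{t-e})$ subspaces $E$ of dimension $e$. By $\mathrm{GL}_t(\mathfrak o)$-invariance, each contributes the same amount as the span of the first $e$ coordinate vectors.

The lattice $N_k\cap\pi^{-1}S$ has index $q^{s_k-b}$ in $N_k$. Its image in $W_k$ is exactly $A_k$, because $S\subset\pi(N_{k+1})$. On $N_k^t$ we have
$$\rho_t\Theta_k(x)=\lambda_t^{-1}\sum_{U\in\mathcal U_t}\psi_0(\langle U,\bar x\rangle),$$
where $\bar x$ is the image of $x$ in $W_k^t$. Hence, with $K$ formed from $A_k\subset W_k$,
$$I_k=[N:N_k]^{-t}\sum_{e=0}^t(-1)^eq^{\binom e2-e(s_k-b)}K_{e,t-e}.$$

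Insert Lemma 6, with $e=i+h$ and $|A_k|=q^{r_k-s_k+s_{k+1}}$. The exponent of $q$ in the sum becomes
$$\tbinom i2-i(s_k-b)-h(j+r_k+s_{k+1}-b).$$
Finally,
$$\prod_k[N:N_k]^{-t_k}=\prod_kq^{-t_k(r_0+\dots+r_{k-1})}=\prod_kq^{-r_ka_{k+1}}.$$
Substituting in (2) proves (1).

**Step 5: the two supplements.** Let $d>2(c+c')$, $(x,y)\in N_d$ and $y'\in L$. Pair $(x,y)$ with $(-\varpi^c\mu y',\varpi^cy')\in N$. Lemma 4(b) gives $\varpi^cB_L(y,y')\in\mathfrak p^{c+c'+1}$. Thus $y\in\mathfrak p^{c'+1}L^\#\subset\varpi L$, and $s_d=0$. Since $T_k(0,0)=1$, the sum (1) is constant in this range of $d$.

The filtration of $N\perp H^e$ is $N_k\perp\mathfrak p^{\lceil k/2\rceil}H^e$. So $W_k$ and $A_k$ gain $e$ hyperbolic planes for even $k$, and nothing else changes. This multiplies $T_k(a,b)$ by $q^{-e(a+b)}$ for even $k$, which gives the second supplement. ∎

**Example.** Let $\mathfrak o=\mathbb Z_2$ and $\mu=0$, and let both forms be $x^2+y^2$. Then $(s_0,s_1,s_2,s_3)=(2,2,1,0)$. The spaces $W_0,A_0,A_1,A_2$ are anisotropic lines, and $W_1,W_2$ are hyperbolic planes. Apart from $T_k(0,0)=1$, the nonzero entries that occur are
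$$T_0(1,1)=T_0(2,2)=T_1(1,0)=T_2(1,0)=2,$$
$$T_0(2,0)=T_1(1,1)=T_1(2,1)=T_1(2,0)=1.$$
So $(\alpha_1,\alpha_2,\alpha_3)=(2,8,16)$. This agrees with the direct counts of $4$, $32$ and $128$ solutions modulo $2$, $4$ and $8$.

## 5. Proof of Theorem 2

As in Step 1, a representation exists exactly when some $u_1,\dots,u_n\in N$ span a totally isotropic submodule and have independent images under $\pi$.

We use the following fact repeatedly.

$(*)$ If $E$ is a totally isotropic subspace of a nonsingular space $W$, then $B$ induces a surjection $W\to E^*$.

Indeed, a vector of $E$ orthogonal to $W$ lies in the radical.

### 5.1. Necessity

Let $\Lambda\subset N$ be the graph of $\varphi-\mu$ for a representation $\varphi$. Put $\Lambda_k=\Lambda\cap N_k$. Then $E_k=\Lambda_k/\Lambda_{k+1}$ is totally isotropic in $W_k$. The kernel of $\pi$ on $\Lambda$ is $\varpi\Lambda$, so Lemma 4(a) gives $\pi(\Lambda_{k+1})\cong\Lambda_{k+1}/\varpi\Lambda_{k-1}$. Hence
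$$s_{k+1}\ \ge\ \dim\pi(\Lambda_{k+1})\ =\ n-\dim E_k-\dim E_{k-1}\ \ge\ n-c_k.\tag{3}$$

### 5.2. Three lemmas

A *system* is a family of vectors $u_i\in N_{l_i}$ for $1\le i\le n$, with *levels* $l_i\ge0$, that has the following property. For each $k$, the vectors $\varpi^{(k-l_i)/2}u_i$ with $l_i\le k$ and $l_i\equiv k\bmod2$ map to a basis of a totally isotropic subspace $E_k\subset W_k$.

An *adjustment* changes each $u_i$ by an element of $N_{l_i+1}$. It does not change the spaces $E_k$.

**Lemma 8.** *Every system is congruent modulo $\varpi N$ to one that spans a totally isotropic submodule.*

*Proof.* Order the vectors by increasing level. Each $u_i$ will be changed only by elements of $\varpi N\cap N_{l_i+1}$. Suppose inductively that $u_1,\dots,u_{j-1}$ span a totally isotropic submodule. Suppose also that for $i<j$ we have $z_i\in N_{l_i}$ with
$$\operatorname{ord}B(u_i,z_i)=l_i,\qquad B(u_h,z_i)=0\quad(h<i).$$

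Put $l=l_j$, and let $y\in N_l$ satisfy
$$\operatorname{ord}B(u_i,y)>(l_i+l)/2\qquad(i<j).\tag{4}$$
For $i=1,\dots,j-1$ in turn, subtract from $y$ the vector $\frac{B(u_i,y)}{B(u_i,z_i)}z_i$. The coefficient has order greater than $(l-l_i)/2\ge0$. So the vector lies in $\varpi N\cap N_{l+1}$, and (4) is preserved. At the end, $y$ is orthogonal to $u_1,\dots,u_{j-1}$.

By Lemma 4(b), condition (4) is automatic when $l_i\not\equiv l\bmod 2$. Otherwise it expresses orthogonality in $W_l$. So $u_j$ satisfies (4). By $(*)$, there is also $z_j\in N_l$ satisfying (4) with $\operatorname{ord}B(u_j,z_j)=l$. Apply the procedure above to both $u_j$ and $z_j$.

The integral polynomial $c\mapsto\varpi^{-l}Q(u_j+cz_j)$ has constant term in $\mathfrak p$ and a unit as linear coefficient. By Hensel's lemma it has a root $c\in\mathfrak p$. Replacing $u_j$ by $u_j+cz_j$ completes the induction. ∎

For a system, let $n_k$ be the number of vectors of level $k$, and let $m_k$ be the number of level greater than $k$. Put
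$$\delta_k=n_k-\dim\big((E_k+A_k)/A_k\big).$$

**Lemma 9.** *If $m_k+\delta_k\le s_{k+1}$ for all $k\ge0$, then some adjustment makes the $\pi u_i$ independent.*

*Proof.* Use descending induction on $k$. Suppose that the vectors of level greater than $k$ have independent images; these lie in $S_{k+1}$. Add $n_k-\delta_k$ vectors of level $k$ whose images are independent modulo $S_{k+1}$. Then add the other $\delta_k$ vectors one at a time.

Before each of these last additions, the span of the images has dimension less than $m_k+n_k\le s_{k+1}+(n_k-\delta_k)$. Its image modulo $S_{k+1}$ has dimension $n_k-\delta_k$. So it does not contain $S_{k+1}$, and the next vector can be adjusted to have its image outside the span. ∎

**Lemma 10.** *Let $W$ be nonsingular of Witt index $\nu$. Let $E\subset A\subset W$, with $E$ totally isotropic and $A+E^\perp=W$. If $\dim E\le u\le\nu$, there is a totally isotropic $P\supset E$ of dimension $u$ whose image in $W/A$ has dimension $\min(u-\dim E,\ \dim W/A)$.*

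*Proof.* Among the totally isotropic $P\supset E$ of dimension $u$, choose one maximizing $\dim(P+A)$. If the conclusion fails, then $P+A\ne W$ and there is $v\in(P\cap A)\setminus E$.

The space $E^\perp$ is not contained in $P+A$. By $(*)$, it is not contained in $v^\perp$ either. A vector space is never the union of two proper subspaces, so some $w\in E^\perp$ lies outside both. After adding a multiple of $v$, we may assume $Q(w)=0$.

Then $P'=(P\cap w^\perp)+\kappa w$ is totally isotropic of dimension $u$ and contains $E$. Moreover $P'+A=P+A+\kappa w$, which contradicts maximality. ∎

### 5.3. Sufficiency

The argument uses only that $\pi$ is a surjection onto an $n$-dimensional $\kappa$-space. Let $S_\infty=\bigcap_k S_k$. By compactness $S_\infty=\pi(\bigcap_k N_k)$, and $\bigcap_k N_k$ lies in the radical of $N$ by Lemma 4(b). Vectors of the radical can be adjoined to any totally isotropic submodule. We may therefore divide the target of $\pi$ by $S_\infty$, which preserves the inequalities. So assume $s_k=0$ for large $k$.

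Prescribe
$$m_k=\max(0,n-c_k)\quad(k\ge-1),\qquad n_k=m_{k-1}-m_k.\tag{5}$$
Then $m_k\le s_{k+1}$, $\sum_k n_k=n$ and $0\le n_k\le\nu_k-\nu_{k-2}$.

Inductively choose a totally isotropic $E_k\supset\varpi E_{k-2}$ of dimension $\dim E_{k-2}+n_k$ by Lemma 10, taking $A=A_k$ and $E=\varpi E_{k-2}$. The hypothesis $A+E^\perp=W_k$ follows from $(*)$ for $W_{k-2}$, since $\varpi W_{k-2}\subset A_k$.

Lift bases of the spaces $E_k/\varpi E_{k-2}$ to $N_k$. This gives a system with $\delta_k=\max(0,\,n_k-s_k+s_{k+1})$. Thus
$$m_k+\delta_k=\max(m_k,\ m_{k-1}-s_k+s_{k+1})\le s_{k+1}.\tag{6}$$
Lemma 9, followed by Lemma 8, produces a representation. ∎

## 6. Proof of Theorem 3

We call a maximal totally isotropic subspace of a hyperbolic space a *Lagrangian*.

### 6.1. Necessity

For a primitive representation, (3) holds for both $\pi$ and $\pi'$. This gives the inequalities.

Suppose $k$ is obstructed. By (O2) and (O3), $s_k-s_{k+1}=\nu_k-\nu_{k-2}$. With (O1), this forces equality throughout (3) at both $k$ and $k-1$. Hence $E_k$ and $E_{k-2}$ are Lagrangians, and $\pi(\Lambda_k)=S_k$. It follows that
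$$E_k=\varpi E_{k-2}\oplus(E_k\cap J),\qquad E_k+A_k=W_k.$$
The same holds for $A_k'$.

So the Lagrangians $A_k\cap J$ and $A'_k\cap J$ have the common Lagrangian complement $E_k\cap J$. One is then the graph of an alternating form on the other. Their intersection therefore has even codimension in each, contradicting (O3).

### 6.2. Two subspaces at once

Let $Z$ be nonsingular over $\kappa$, with $q\ge5$, and let $u\ge1$ be at most its Witt index. Let $\Omega$ be the group generated by the Eichler–Siegel transformations
$$\tau_{v,w}(x)=x+B(x,v)w-B(x,w)v-Q(w)B(x,v)v,\qquad Q(v)=B(v,w)=0.$$
We use the following standard facts [T, Chapter 11]. The group $\Omega$ is transitive on totally isotropic $u$-dimensional subspaces, unless $Z$ is hyperbolic of dimension $2u$. In that case there are two orbits, which are interchanged by every reflection. Two Lagrangians lie in the same orbit exactly when their intersection has even codimension in each.

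Call a totally isotropic $u$-dimensional subspace *good* for a subspace $C\subset Z$ if its image in $Z/C$ has dimension $\min(u,\dim Z/C)$.

**Lemma 11.** *Some subspace is good for both $C$ and $C'$, unless $Z$ is hyperbolic of dimension $2u$ and $C,C'$ are Lagrangians in different orbits.*

*Proof.* Good subspaces for each of $C$ and $C'$ exist by Lemma 10. We first find them in a common orbit. Only the case of two orbits needs attention.

If $C$ is not a Lagrangian, then $C$ or $C^\perp$ contains an anisotropic vector. The reflection in that vector preserves $C$, so both orbits contain subspaces good for $C$. The same applies to $C'$. If $C$ and $C'$ are Lagrangians in the same orbit, their Lagrangian complements all lie in one orbit.

So we may take $P$ good for $C$ and $P'=\tau_{v_1,w_1}\cdots\tau_{v_p,w_p}P$ good for $C'$. Choose a complement $C_1$ of $P$ that contains $C$ or is contained in $C$. Every totally isotropic complement of $C_1$ is good for $C$. Choose $C'_1$ likewise for $P'$ and $C'$.

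Put $g(t)=\tau_{v_1,t_1w_1}\cdots\tau_{v_p,t_pw_p}$. The determinants of the maps $P\to Z/C_1$ and $P\to Z/C_1'$ induced by $g(t)$ are nonzero polynomials in $t_1,\dots,t_p$.

The operator $\bigwedge^u\tau_{v,tw}$ has degree at most $2$ in $t$. To see this, use a basis with all but one vector in $v^\perp$, and note that $v\wedge v=0$. So the product of the two determinants has degree at most $4<q$ in each variable. It is therefore nonzero at some $t\in\kappa^p$, and $g(t)P$ is good for both $C$ and $C'$. ∎

### 6.3. Sufficiency

Use the numbers (5), and define $\delta'_k$ using $A_k'$. We choose the $E_k$ inductively so that
$$m_k+\delta_k\le s_{k+1},\qquad m_k+\delta_k'\le s'_{k+1}.\tag{7}$$
If $n_k=0$, take $E_k=\varpi E_{k-2}$.

If $n_k>0$, then $\dim E_{k-2}=\nu_{k-2}$. Put $E=\varpi E_{k-2}$ and $Z=E^\perp/E$. Let $C$ and $C'$ be the images in $Z$ of $A_k\cap E^\perp$ and $A_k'\cap E^\perp$. Then $Z/C=W_k/A_k$ and $Z/C'=W_k/A'_k$. If some $n_k$-dimensional subspace is good for both, take it as $E_k/E$. Then (7) follows as in (6).

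Otherwise, by Lemma 11, $Z$ is hyperbolic of dimension $2n_k$ and $C,C'$ are Lagrangians in different orbits. In particular $n_k=\nu_k-\nu_{k-2}$, so $m_k=n-c_k$. The space $C$ contains the anisotropic space $(\varpi W_{k-2}\cap E^\perp)/E$, which must therefore be zero. So (O2) and (O3) hold.

Since $k$ is not obstructed, (O1) fails. By symmetry we may assume $m_k<s'_{k+1}$. Choose a Lagrangian $C''$ meeting $C'$ in a hyperplane of $C'$. It lies in the orbit of $C$, so we can take $E_k/E$ good for both $C$ and $C''$. Then $\delta_k=0$ and $\delta'_k\le1$, and (7) holds.

By Lemma 9, one adjustment of the resulting system makes the $\pi u_i$ independent, and another makes the $\pi'u_i$ independent. Choose an $n\times n$ minor witnessing each. These minors are nonzero polynomials of degree at most $1$ in each coordinate of the adjustment, taken in $\bigoplus_iN_{l_i+1}/\varpi N_{l_i+1}$. Since $q>2$, some adjustment makes both nonzero. Lemma 8 now gives a primitive representation. ∎

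**Remarks.** For odd $q$, diagonalizing $M$ and $L$ shows that $A_k$ is nonsingular, so no $k$ is obstructed.

Obstructions do occur over dyadic fields. If $e=\operatorname{ord}2$ is finite, even and positive, the index $e+1$ is obstructed for the equation $x^2-y^2=\varpi^2$.

Over $\mathbb Z_3$, the equation $x^2-9y^2=9$ satisfies the inequalities of Theorem 3 but has no primitive solution. So some restriction on $q$ is necessary.

## 7. The Siegel series

Let $L$ be integral and nonsingular, and take $M=0$ and $\mu=0$. Then $N$ is $L$ with the form $-Q_L$. The sign affects neither the filtration nor the numbers $\varepsilon_k=\varepsilon(W_k)$. By Lemma 4,
$$S_k\cong N_k/\varpi N_{k-2},\qquad s_k=n-r_{k-1}-r_{k-2},\qquad A_k=\varpi W_{k-2}.\tag{8}$$
Also $s_k=0$ for large $k$, by the compactness argument of §5.3.

The Gross–Keating invariant [IK1] is the lexicographically greatest sequence of integers $0\le g_1\le\dots\le g_n$ for which $L$ has a basis with
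$$\operatorname{ord}Q(e_i)\ge g_i,\qquad \operatorname{ord}B(e_i,e_j)\ge(g_i+g_j)/2.$$
The filtration computes it.

**Proposition 12.** *Exactly $r_k-r_{k-2}$ of the $g_i$ are equal to $k$.*

*Proof.* Let $g$ be the sequence with these multiplicities. Take a basis of $L/\varpi L$ adapted to the $S_k$, and lift it to the corresponding $N_k$. By Lemma 4(b), this basis realizes $g$.

Suppose a basis $(e'_i)$ realizes a greater sequence $g'$. Then for some $k$, the multiplicities of $0,\dots,k-1$ in $g$ and $g'$ agree, and that of $k$ is smaller in $g'$. Put
$$P_j=\bigoplus_i\mathfrak p^{\max(0,\lceil(j-g'_i)/2\rceil)}e'_i.$$
Both $Q(P_{j+1})$ and $B(P_j,P_{j+1})$ lie in $\mathfrak p^{j+1}$. So $P_j=N_j$ implies $P_{j+1}\subset N_{j+1}$.

The dimension of $P_j/P_{j+1}$ is the number of $i$ with $g'_i\le j$ and $g'_i\equiv j\bmod 2$. For $j<k$ this is $r_j$, so $P_k=N_k$ by induction. For $j=k$ it is less than $r_k$, contradicting $P_{k+1}\subset N_{k+1}$. ∎

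The Siegel series is the polynomial $b(L,X)$ with $b(L,q^{-e})=\alpha(H^e,L)$. By Theorem 1,
$$b(L,X)=\sum_aX^{\sum_k a_k}\prod_kT_k(a_k,a_{k+1}),\tag{9}$$
with the data (8).

Fix a large $k$. For even $n$ put
$$\xi=\varepsilon_k\varepsilon_{k+1},\quad\eta=1,\quad\mathfrak e=2\Big\lfloor\tfrac12\sum_i g_i\Big\rfloor,\quad\gamma(X)=\frac{1-X}{1-\xi q^{n/2}X}\prod_{i=1}^{n/2}(1-q^{2i}X^2).$$
For odd $n$ put
$$\eta=\varepsilon_k+\varepsilon_{k+1},\quad\mathfrak e=\sum_i g_i,\quad\gamma(X)=(1-X)\prod_{i=1}^{(n-1)/2}(1-q^{2i}X^2).$$

**Corollary 13.** *Over every non-archimedean local field, including those of characteristic $2$, the function $\mathcal F(X)=b(L,X)/\gamma(X)$ satisfies*
$$\mathcal F(q^{-n-1}X^{-1})=\eta\,(q^{(n+1)/2}X)^{-\mathfrak e}\,\mathcal F(X).$$

*Proof.* Fix the sequence $(r_k,\varepsilon_k)_k$. By (8) and (9), both sides are rational functions of $q$ and $X$ that depend only on this sequence.

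By Lemma 4(a) we have $r_k\ge r_{k-2}$, and equality implies $\varepsilon_k=\varepsilon_{k-2}$. So for every odd prime $p$, the same sequence comes from a diagonal $\mathbb Z_p$-lattice. Namely, take the Jordan component of scale $p^k$ to have rank $r_k-r_{k-2}$ and a suitable discriminant.

For this lattice, $\xi$, $\eta$ and $\mathfrak e$ are the usual discriminant symbol, sign and exponent in Katsurada's functional equation ([K]; see [I, Theorem 4.1]). The asserted identity therefore holds at $q=p$ for every odd prime $p$. Hence it holds identically in $q$. ∎
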